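# Extreme CLE nesting via a branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Watson and Wilson found the Hausdorff dimension of the set of points around which the loops of a $\mathrm{CLE}_\kappa$ accumulate at a prescribed logarithmic rate $\nu$. We give a short proof of their theorem for all $\kappa\in(8/3,8)$ and all $\nu\ge0$. An area count produces a branching process of nested domains, and random pruning of its family tree gives the lower bound. No two-point estimate or Frostman measure is needed, and the maximal rate requires no separate argument. The proof also shows that the atypical level sets have infinite Hausdorff measure in their dimension.

## 1. Introduction

For $8/3<\kappa<8$, the conformal loop ensemble $\mathrm{CLE}_\kappa$ is a random countable family of noncrossing loops in a simply connected domain $D\subsetneq\mathbb C$ [Sh, SW]. Its law is conformally invariant, and the regions enclosed by its outermost loops carry independent copies of the ensemble. We always work with this nested version.

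### 1.1. Overview of main results

Let $\Gamma$ be a $\mathrm{CLE}_\kappa$ in $D$, and write $\mathcal N_z(\varepsilon)$ for the number of its loops surrounding the open disk $B(z,\varepsilon)$. At Lebesgue-typical points, this number is asymptotic to a fixed multiple of $\log(1/\varepsilon)$. Miller, Watson and Wilson [MWW] determined which other multiples occur, and the dimension of the set of points at which each occurs. We reprove their result (Theorem 1.1). Its lower bound will follow from a slightly stronger statement (Theorem 1.2), in which the endpoints of the spectrum play no special role.

### 1.2. Extremes

For $\nu\ge0$, set
$$
\Phi_\nu=\Phi_\nu(\Gamma):=\Big\{z\in D:\ \lim_{\varepsilon\to0}\frac{\mathcal N_z(\varepsilon)}{\log(1/\varepsilon)}=\nu\Big\}.
$$
We write $\mathcal H_s$ for $s$-dimensional Hausdorff measure, so that $\mathcal H_0$ is counting measure. The conformal radius $\mathrm{CR}(z,U)$ is $|g'(0)|$, where $g$ maps the unit disk $\mathbb D$ conformally onto $U$ and $g(0)=z$.

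Number the loops surrounding $z$ from the outside in, and let $U_z^n$ be the component containing $z$ of the complement of the $n$th loop. Set $U_z^0=D$, and set $U_z^n=\varnothing$ if fewer than $n$ loops surround $z$. For $D=\mathbb D$, let $T=-\log\mathrm{CR}(0,U_0^1)$. Schramm, Sheffield and Wilson [SSW] proved that
$$
\Lambda(\lambda):=\log\mathbb E[e^{\lambda T}]=\log\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2+8\lambda/\kappa}\,\big)}
\qquad\text{for }\lambda<\lambda_0:=1-\frac2\kappa-\frac{3\kappa}{32}.
\tag{1.1}
$$
Let $\Lambda^\star(x)=\sup_{\lambda\in\mathbb R}(\lambda x-\Lambda(\lambda))$. Define $\gamma=\gamma_\kappa$ by $\gamma(0)=\lambda_0$ and $\gamma(\nu)=\nu\Lambda^\star(1/\nu)$ for $\nu>0$. Let $\nu_{\rm typ}=1/\mathbb E[T]$, and let $\nu_{\max}$ be the unique solution of $\gamma(\nu)=2$.

**Theorem 1.1** ([MWW, Theorem 1.1]). *Fix $\kappa\in(8/3,8)$ and $\nu\ge0$.*

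1. *If $\nu\le\nu_{\max}$, then almost surely $\Phi_\nu$ is dense in $D$ and $\dim_{\mathcal H}\Phi_\nu=2-\gamma(\nu)$.*
2. *If $\nu>\nu_{\max}$, then almost surely $\Phi_\nu=\varnothing$.*
3. *For every conformal map $\varphi$ defined on $D$, we have $\Phi_\nu(\varphi(\Gamma))=\varphi(\Phi_\nu(\Gamma))$.*

**Theorem 1.2.** *Fix $\kappa\in(8/3,8)$ and $\nu\in[0,\nu_{\max}]\setminus\{\nu_{\rm typ}\}$. Almost surely, every nonempty open subset of $D$ contains an uncountable compact set $X\subset\Phi_\nu$ with $\mathcal H_{2-\gamma(\nu)}(X)=\infty$.*

In particular, $\Phi_{\nu_{\max}}$ has the cardinality of the continuum, which recovers [MWW, Theorem 4.9].

The lower bound in [MWW] adapts the multiscale second moment method used in [HMP] for the Gaussian free field. It rests on large deviations for renewal times, overshoot bounds and quantitative estimates for loops in annuli. These lead to a two-point estimate and then to a Frostman measure. At $\nu_{\max}$ a further construction is required.

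We count domains instead. By Cramér's theorem, the points $z$ for which $U_z^m$ has size about $r=e^{-m/\nu}$ occupy an expected area of about $r^{\gamma(\nu)}$. Each such domain has area about $r^2$, so there are about $r^{\gamma(\nu)-2}$ of them on average. Repeating the selection inside each domain gives a branching process whose limit set lies in $\Phi_\nu$. We prune this process at random until each individual has two children on average. It still survives with positive probability, and a union bound shows that the limit set cannot have an efficient cover. The only second moment we compute is that of the population size.

Several ingredients have precedents.

- From [MWW] we keep the covering argument for the upper bound, the repeated uniformization of loop interiors, and the use of disjoint interiors to obtain an almost sure statement. Their treatment of $\nu_{\max}$ also uses a tree of domains and rates tending to $\nu_{\max}$, but takes their second moment bound as input.
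- Extracting a Galton–Watson process from long blocks of generations is classical for branching random walks [Ki, Bi]. Our limit set is a random recursive construction in the spirit of [Fa, MW].
- Bounding dimension from below by random pruning goes back to Hawkes [Ha] and Lyons [Ly].
- Attia and Barral [AB] use generation-dependent parameters to treat all level sets of a branching random walk in the same way, and prove the analog of Theorem 1.2 in that setting.
- Nested loops are viewed as a multiplicative cascade in work of Aïdékon and of Aru, Powell and Sepúlveda; see [APS].

### Outline

Section 2 recalls standard facts about large deviations and conformal maps. Section 3 states the properties of CLE that we use and carries out the area count. Section 4 proves both theorems.

## 2. Preliminaries

### 2.1. Large deviations

We have $0<\lambda_0<1$, and (1.1) diverges as $\lambda\uparrow\lambda_0$. Hence $\Lambda=\infty$ on $[\lambda_0,\infty)$, and
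$$
\gamma(\nu)=\sup_{\lambda<\lambda_0}\big(\lambda-\nu\Lambda(\lambda)\big)\qquad\text{for all }\nu\ge0.
\tag{2.1}
$$
Thus $\gamma$ is convex. It is finite because $\Lambda\ge0$ on $[0,\lambda_0)$ and $|\Lambda(\lambda)|=O(|\lambda|^{1/2})$ as $\lambda\to-\infty$. The concave function $\lambda\mapsto\lambda-\nu\Lambda(\lambda)$ vanishes at $0$, with derivative $1-\nu\mathbb E[T]$ there. So $\gamma\ge0$, with equality exactly at $\nu_{\rm typ}$.

By convexity and $\gamma(0)<2$, the number $\nu_{\max}$ is well defined, and $\gamma(\nu)\le2$ if and only if $\nu\le\nu_{\max}$. Convexity also gives
$$
\gamma(\nu')<\gamma(\nu)\qquad\text{whenever $\nu'$ lies strictly between $\nu$ and $\nu_{\rm typ}$.}
\tag{2.2}
$$

If $S_n$ is a sum of $n$ independent copies of $T$, the lower bound in Cramér's theorem [DZ, Theorem 2.2.3] gives, for fixed $x,\delta>0$,
$$
\mathbb P\big[|S_n-xn|<\delta n\big]\ge e^{-n\Lambda^\star(x)-o(n)}.
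\tag{2.3}
$$

### 2.2. Distortion estimates

Throughout, $K=\overline{B(0,1/2)}$ and $M=36$. We use three consequences of Koebe's theorems [Po, Section 1.3]. For a simply connected domain $U\subsetneq\mathbb C$ and $z\in U$,
$$
\operatorname{dist}(z,\partial U)\le\mathrm{CR}(z,U)\le4\operatorname{dist}(z,\partial U).
\tag{2.4}
$$
For a conformal map $F$ on $\mathbb D$ and $u\in K$,
$$
|F(u)-F(0)|\le2|F'(0)|,
\tag{2.5}
$$
and
$$
\frac{|F'(u)|}{|F'(0)|}\quad\text{and}\quad\frac{\operatorname{dist}(F(u),\partial F(\mathbb D))}{|F'(0)|}\quad\text{both lie in }[M^{-1},M].
\tag{2.6}
$$

## 3. CLE estimates

### 3.1. Nested domains

Let $\mathcal U_n$ be the family of nonempty sets $U_z^n$, $z\in D$. Its members are disjoint simply connected domains. Let $\mathcal F_n=\sigma(\mathcal U_1,\dots,\mathcal U_n)$. For $U\in\mathcal U_n$, let $\Gamma_U$ be the ensemble of loops nested inside $U$, so that $U_z^{n+m}(\Gamma)=U_z^m(\Gamma_U)$ for $z\in U$.

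Besides (1.1), we use only the following standard properties.

**(C1)** A conformal image of a $\mathrm{CLE}_\kappa$ is a $\mathrm{CLE}_\kappa$. Given $\mathcal F_n$, the ensembles $\Gamma_U$, $U\in\mathcal U_n$, are independent $\mathrm{CLE}_\kappa$'s in their respective domains.

**(C2)** For fixed $z$, almost surely every $U_z^n$ is nonempty, and
$$
S_n(z):=\log\mathrm{CR}(z,D)-\log\mathrm{CR}(z,U_z^n)
$$
is a random walk whose steps have the law of $T$.

**(C3)** For $D=\mathbb D$, almost surely some loop surrounding $0$ avoids $\partial\mathbb D$.

For (C1) and (C2), see [Sh, SW, MS] and [SSW, Proposition 1]. Property (C3) holds for $\kappa\le4$ because no loop touches the boundary [SW]. For $\kappa>4$, it holds because only finitely many loops exceed any given positive diameter [MS, Theorem 1.17]. In fact the second loop already avoids the boundary, as recorded in [GMQ, Theorem 1.2].

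**Lemma 3.1.** *For $D=\mathbb D$ and fixed $z\in\mathbb D$, almost surely $\operatorname{diam}U_z^n\to0$.*

*Proof.* By Möbius invariance, we may take $z=0$. Let $\sigma_n=\sup\{|w|:w\in U_0^n\}$. If $g:\mathbb D\to U_0^n$ is a Riemann map fixing $0$, the Schwarz lemma gives $|g(u)|\le\sigma_n|u|$. So (C1) implies $\mathbb E[\sigma_{n+q}]\le\mathbb E[\sigma_n]\,\mathbb E[\sigma_q]$. By (C3), $\mathbb E[\sigma_q]<1$ for some $q$. Hence the nonincreasing sequence $\sigma_n$ tends to $0$ almost surely. $\square$

### 3.2. Counting domains

For a $\mathrm{CLE}_\kappa$ in $\mathbb D$, define
$$
\mathcal V(m,r):=\{V\in\mathcal U_m:\ V\subset K\text{ and }\mathrm{CR}(z,V)\ge r\text{ for some }z\in V\}.
$$
By (2.4), these disjoint subsets of $K$ each contain a disk of radius $r/4$. Therefore
$$
\#\mathcal V(m,r)\le4r^{-2}.
\tag{3.1}
$$
The next lemma bounds the expected number from below.

**Lemma 3.2.** *Let $\nu\in[0,\nu_{\max}]\setminus\{\nu_{\rm typ}\}$ and $s=2-\gamma(\nu)$. There are integers $m_k\ge1$ and numbers $r_k\in(0,1)$ such that, with $\mu_k:=\mathbb E[\#\mathcal V(m_k,r_k)]$,*
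$$
r_k\to0,\qquad\frac{m_k}{\log(1/r_k)}\to\nu,\qquad r_k^s\mu_k\to\infty.
\tag{3.2}
$$
*They can be chosen so that $\mu_k\ge2$ for all $k$, and $r_k\ge1/k$ for all large $k$.*

*Proof.* By Lemma 3.1, we can fix $q$ and $b$ such that
$$
c_0:=\mathbb P\big[U_0^q\subset K,\ S_q(0)\le b\big]>0.
$$
Take $x$ with $1/x$ strictly between $\nu$ and $\nu_{\rm typ}$. By (2.2), $\Lambda^\star(x)=x\gamma(1/x)<(2-s)x$. So for all sufficiently small $\delta\in(0,x)$,
$$
2(x-\delta)-s(x+\delta)-\Lambda^\star(x)>0.
\tag{3.3}
$$

For $z\in B(0,1/4)$, let $g:\mathbb D\to U_z^n$ be the Riemann map with $g(0)=z$ and $g'(0)>0$. Let $E_z$ be the event that
$$
|S_n(z)-xn|<\delta n,\qquad U_z^{n+q}\subset g(K),\qquad S_{n+q}(z)-S_n(z)\le b.
$$
By (C1), the last two conditions together have conditional probability $c_0$ given $\mathcal F_n$. Thus (C2) and (2.3) give $\mathbb P[E_z]\ge e^{-n\Lambda^\star(x)-o(n)}$, uniformly in $z$.

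Put $m=n+q$ and $r=\frac{15}{16}e^{-b-(x+\delta)n}$. Note that $\mathrm{CR}(z,\mathbb D)=1-|z|^2\in[\frac{15}{16},1]$. On $E_z$ we therefore have, using (2.5) for the inclusion,
$$
\mathrm{CR}(z,U_z^m)\ge r\qquad\text{and}\qquad U_z^m\subset B\big(z,2e^{-(x-\delta)n}\big).
$$
For large $n$, it follows that $\{z\in B(0,1/4):E_z\text{ occurs}\}$ is covered by members of $\mathcal V(m,r)$ of area at most $4\pi e^{-2(x-\delta)n}$ each. Taking expected areas,
$$
4\pi e^{-2(x-\delta)n}\,\mathbb E[\#\mathcal V(m,r)]\ \ge\ \int_{B(0,1/4)}\mathbb P[E_z]\,dz\ \ge\ e^{-n\Lambda^\star(x)-o(n)}.
$$
By (3.3), $r^s\,\mathbb E[\#\mathcal V(m,r)]\to\infty$ as $n\to\infty$. Also $r\to0$ and $m/\log(1/r)\to1/(x+\delta)$.

Since $1/(x+\delta)$ can be taken arbitrarily close to $\nu$, a diagonal choice gives (3.2). As $s\ge0$, we have $\mu_k\to\infty$, so dropping finitely many terms ensures $\mu_k\ge2$. Finally, repeating each pair $(m_k,r_k)$ finitely many times preserves these properties. Enough repetitions make $r_k\ge1/k$ for all large $k$. $\square$

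## 4. Nesting dimension

Let $d_n(z)=\operatorname{dist}(z,\mathbb C\setminus U_z^n)$. This is nonincreasing in $n$, and for $n\ge1$,
$$
\mathcal N_z(\varepsilon)\ge n\iff d_n(z)\ge\varepsilon.
\tag{4.1}
$$
In other words, $t\mapsto\mathcal N_z(e^{-t})$ is the counting function of the nondecreasing sequence $\log(1/d_n(z))$. With the convention $1/0=\infty$, inversion gives
$$
z\in\Phi_\nu\iff\frac1n\log\frac1{d_n(z)}\to\frac1\nu.
\tag{4.2}
$$

**Proposition 4.1.** *If $\varphi$ is conformal on $D$, then $\Phi_\nu(\varphi(\Gamma))=\varphi(\Phi_\nu(\Gamma))$. If $U\in\mathcal U_n$, then $\Phi_\nu(\Gamma_U)=\Phi_\nu(\Gamma)\cap U$.*

*Proof.* Set $S_n(z)=\infty$ when $U_z^n=\varnothing$. By (2.4), the condition in (4.2) is equivalent to $S_n(z)/n\to1/\nu$. The quantity $S_n(z)$ is unchanged when $\varphi$ is applied to both $\Gamma$ and $z$, which proves the first claim. The second holds because a shift of the index does not affect (4.2). $\square$

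Conformal maps are homeomorphisms and are bi-Lipschitz on compact sets. It therefore suffices to prove the remaining assertions for $D=\mathbb D$, which we assume from now on.

### 4.1. Upper bound

**Proposition 4.2.** *If $\nu\ge0$, $s\ge0$ and $s>2-\gamma(\nu)$, then almost surely $\mathcal H_s(\Phi_\nu)=0$.*

*Proof.* It is enough to consider $\Phi_\nu\cap B(0,a)$ for fixed $a<1$. By (2.1), we can choose $\lambda<\lambda_0$ and $\delta>0$ with
$$
\beta:=\lambda-\nu\Lambda(\lambda)-\delta|\Lambda(\lambda)|>2-s.
$$
Let $w\in B(0,a)$ and $c=\log(4/(1-a^2))$. If $\mathcal N_w(e^{-k})=n$, then (4.1) and (2.4) give
$$
S_n(w)\le k\qquad\text{and}\qquad S_{n+1}(w)\ge k-c.
$$
Apply Markov's inequality to $e^{\lambda S_n(w)}$ if $\lambda\le0$, and to $e^{\lambda S_{n+1}(w)}$ if $\lambda>0$. In both cases,
$$
\mathbb P\big[\mathcal N_w(e^{-k})=n\big]\le Ce^{-\lambda k+n\Lambda(\lambda)},
$$
with $C$ independent of $w$, $k$ and $n$.

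Let $W_k$ be the set of $w\in\frac12e^{-k}\mathbb Z^2\cap B(0,a)$ with $|\mathcal N_w(e^{-k})-\nu k|\le\delta k$. Summing over $w$ and $n$ gives $\mathbb E[\#W_k]=O(ke^{(2-\beta)k})$. Hence
$$
\sum_k e^{-sk}\,\#W_k<\infty\qquad\text{almost surely.}
\tag{4.3}
$$

Let $z\in\Phi_\nu\cap B(0,a)$, and let $w$ be a point of $\frac12e^{-k}\mathbb Z^2$ nearest to $z$. Then
$$
\mathcal N_z(2e^{-k})\le\mathcal N_w(e^{-k})\le\mathcal N_z(e^{-k}/2),
$$
so $w\in W_k$ once $k$ is large. Thus, for every $k_0$, the disks $B(w,e^{-k})$ with $k\ge k_0$ and $w\in W_k$ cover $\Phi_\nu\cap B(0,a)$. The claim follows from (4.3). $\square$

### 4.2. Lower bound

Fix $\nu\in[0,\nu_{\max}]\setminus\{\nu_{\rm typ}\}$ and $s=2-\gamma(\nu)$. Take $m_k$, $r_k$ and $\mu_k$ from Lemma 3.2, and put
$$
n_k=m_1+\dots+m_k,\qquad R_k=r_1\cdots r_k.
$$

For $V\in\mathcal V(m,r)$, the continuous function $\mathrm{CR}(\cdot,V)$ takes a value at least $r$ and tends to $0$ at $\partial V$. So it equals $r$ on a nonempty compact set. Let $f_V:\mathbb D\to V$ be the Riemann map that sends $0$ to the lexicographically least point of this set and has $f_V'(0)=r$.

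We build a tree whose $k$th level $\mathcal T_k$ is a finite, $\mathcal F_{n_k}$-measurable family of conformal maps from $\mathbb D$ onto distinct members of $\mathcal U_{n_k}$.

- The root is the identity map.
- Let $F\in\mathcal T_{k-1}$ and $U=F(\mathbb D)$. The children of $F$ are the maps $F\circ f_V$, where $V$ ranges over the family $\mathcal V(m_k,r_k)$ of the ensemble $F^{-1}(\Gamma_U)$.

By (C1), given $\mathcal F_{n_{k-1}}$, the numbers of children of the vertices of $\mathcal T_{k-1}$ are independent copies of $\#\mathcal V(m_k,r_k)$. The image of each child of $F$ lies in $F(K)$. Hence
$$
X:=\bigcap_{k\ge1}\ \bigcup_{F\in\mathcal T_k}F(K)
$$
is a decreasing intersection of compact sets.

**Lemma 4.3.** *For $z\in X$ and $k\ge1$,*
$$
M^{-k}R_k\le d_{n_k}(z)\le M^kR_k.
\tag{4.4}
$$
*Moreover, $X\subset\Phi_\nu$.*

*Proof.* A level-$k$ vertex $F\circ f_V$ has derivative $r_kF'(f_V(0))$ at $0$, and $f_V(0)\in K$. By (2.6) and induction, every $F\in\mathcal T_k$ satisfies
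$$
M^{-(k-1)}R_k\le|F'(0)|\le M^{k-1}R_k.
$$
If $z\in F(K)$, then $U_z^{n_k}=F(\mathbb D)$, and another application of (2.6) gives (4.4).

By (3.2), $k=o(\log(1/R_k))$ and $n_k/\log(1/R_k)\to\nu$. So (4.4) gives the limit in (4.2) along the subsequence $(n_k)$. Since $m_k=O(\log(1/r_k))=O(\log k)$ and $n_k\ge k$, we have $n_{k+1}/n_k\to1$. The full limit follows from the monotonicity of $d_n(z)$. $\square$

We now prune the tree. Given $\Gamma$, keep each vertex of level $k\ge1$ with probability $2/\mu_k$, independently, and always keep the root. Let $\mathcal T_k'$ consist of the vertices of $\mathcal T_k$ that are kept together with all their ancestors. Set
$$
X':=\bigcap_{k\ge1}\ \bigcup_{F\in\mathcal T'_k}F(K)\subset X,\qquad\theta(\Gamma):=\mathbb P[X'\ne\varnothing\mid\Gamma].
$$

**Lemma 4.4.** *With positive probability, $\theta(\Gamma)>0$.*

*Proof.* The sequence $Z_k=\#\mathcal T'_k$ is a branching process with generation-dependent offspring law. At step $k$ this law has mean $2$ and, by (3.1), is bounded by $4r_k^{-2}$. Its variance is thus at most $8r_k^{-2}$. Consequently,
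$$
\mathbb E[Z_k]=2^k,\qquad\mathbb E[Z_k^2]\le4\,\mathbb E[Z_{k-1}^2]+8r_k^{-2}\,2^{k-1}.
$$
It follows that
$$
4^{-k}\,\mathbb E[Z_k^2]\le C:=1+4\sum_{j\ge1}2^{-j}r_j^{-2},
$$
which is finite because $r_j\ge1/j$ for large $j$. By Cauchy–Schwarz, $\mathbb P[Z_k>0]\ge1/C$ for all $k$. So with probability at least $1/C$ the process never dies out, and then $X'\ne\varnothing$ by compactness. $\square$

**Proposition 4.5.** *If $\theta(\Gamma)>0$, then $X$ is uncountable and $\mathcal H_s(X)=\infty$.*

*Proof.* Put $\rho_k=M^{-k}R_k$ and $p_k=\prod_{j\le k}(2/\mu_j)$. Let $A$ be a closed set with $\operatorname{diam}A<\rho_k$. If $A$ meets $X$, then (4.4) shows that $A\subset F(\mathbb D)$ for a single $F\in\mathcal T_k$. The images of the level-$k$ vertices are disjoint, so $A$ can meet $X'$ only if this $F$ belongs to $\mathcal T_k'$. Hence
$$
\mathbb P[A\cap X'\ne\varnothing\mid\Gamma]\le p_k.
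\tag{4.5}
$$
Since $p_k\to0$, any given point belongs to $X'$ with conditional probability $0$. As $\theta(\Gamma)>0$, the set $X$ must be uncountable.

Next,
$$
\frac{p_k}{\rho_{k+1}^s}=\Big(\frac M{r_{k+1}}\Big)^s\prod_{j\le k}\frac{2M^s}{r_j^s\mu_j}\longrightarrow0,
$$
because the prefactor is $O(k^s)$ and the factors of the product tend to $0$ by (3.2). So $\eta_k:=\sup_{j\ge k}p_j/\rho_{j+1}^s$ tends to $0$.

If $0<\operatorname{diam}A<\rho_k$, apply (4.5) at the level $j\ge k$ for which $\rho_{j+1}\le\operatorname{diam}A<\rho_j$. This bounds the conditional probability that $A$ meets $X'$ by $\eta_k(\operatorname{diam}A)^s$. For any countable cover of $X$ by closed sets $A_i$ of diameter less than $\rho_k$, the union bound now gives
$$
\theta(\Gamma)\le\eta_k\sum_i(\operatorname{diam}A_i)^s.
$$
Letting $k\to\infty$ proves that $\mathcal H_s(X)=\infty$. $\square$

*Proof of Theorem 1.2.* It suffices to treat one fixed open disk $O\subset\mathbb D$, since countably many disks form a base. Let $Y_n$ be the number of members of $\mathcal U_n$ contained in $O$. Applying Lemma 3.1 to arbitrarily many distinct points of $O$ shows that $Y_n\to\infty$ almost surely.

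For each such member $U$, choose a Riemann map $g_U:\mathbb D\to U$ depending measurably on $U$. Given $\mathcal F_n$, the ensembles $g_U^{-1}(\Gamma_U)$ are independent $\mathrm{CLE}_\kappa$'s in $\mathbb D$. The probability that $\theta$ vanishes for all of them is
$$
\mathbb E\big[\mathbb P[\theta(\Gamma)=0]^{Y_n}\big],
$$
which tends to $0$ by Lemma 4.4. So almost surely, for some $n$, one of these ensembles has $\theta>0$.

Let $X$ be the compact set constructed from that ensemble. By Lemma 4.3 and Proposition 4.1, $g_U(X)\subset\Phi_\nu(\Gamma)\cap O$. Since $g_U$ is bi-Lipschitz on $K\supset X$, Proposition 4.5 shows that $g_U(X)$ is uncountable and has infinite $\mathcal H_s$-measure. $\square$

*Proof of Theorem 1.1.* Part 3 is contained in Proposition 4.1. Part 2 is Proposition 4.2 with $s=0$. In part 1, the upper bound follows from Proposition 4.2. For $\nu\ne\nu_{\rm typ}$, the lower bound and density follow from Theorem 1.2.

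For $\nu=\nu_{\rm typ}$, the strong law of large numbers gives $S_n(z)/n\to1/\nu$ almost surely for each fixed $z$. By (2.4), (4.2) and Fubini's theorem, $\Phi_\nu$ almost surely has full Lebesgue measure. It is therefore dense and has dimension $2=2-\gamma(\nu_{\rm typ})$. $\square$

## 5. Further questions

Here, as in [MWW], the exceptional null event depends on $\nu$. For branching random walks, [AB] obtains the dimension formula for all levels simultaneously, together with a zero–infinity law for general gauge functions. Can the construction of Section 4.2 be adapted to give these statements for CLE?

## Notation

- $\mathcal N_z(\varepsilon)$, $\Phi_\nu$: the loop count and its level sets (Section 1).
- $U_z^n$, $\mathcal U_n$, $\Gamma_U$: the $n$th domain around $z$, the family of all such domains, and the loops inside $U$ (Sections 1.2 and 3.1).
- $S_n(z)$, $d_n(z)$: the drop in log conformal radius, and the distance from $z$ to the complement of $U_z^n$ (Sections 3.1 and 4).
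- $\mathcal V(m,r)$, $\mu_k$: the selected domains and their expected number at step $k$ (Section 3.2).
- $\mathcal T_k$, $X$: the $k$th level of the tree and its limit set. Primes indicate pruning (Section 4.2).

## References

[AB] N. Attia and J. Barral. Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\mathbb R^d$. *Comm. Math. Phys.* **331** (2014), 139–187.

[APS] J. Aru, E. Powell and A. Sepúlveda. Liouville measure as a multiplicative cascade via level sets of the Gaussian free field. arXiv:1701.05872.

[Bi] J. D. Biggins. Chernoff's theorem in the branching random walk. *J. Appl. Probab.* **14** (1977), 630–636.

[DZ] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[Fa] K. J. Falconer. Random fractals. *Math. Proc. Cambridge Philos. Soc.* **100** (1986), 559–582.

[GMQ] E. Gwynne, J. Miller and W. Qian. Conformal invariance of $\mathrm{CLE}_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. *Int. Math. Res. Not.* (2021). arXiv:1811.00514.

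[Ha] J. Hawkes. Trees generated by a simple branching process. *J. London Math. Soc. (2)* **24** (1981), 373–384.

[HMP] X. Hu, J. Miller and Y. Peres. Thick points of the Gaussian free field. *Ann. Probab.* **38** (2010), 896–926.

[Ki] J. F. C. Kingman. The first birth problem for an age-dependent branching process. *Ann. Probab.* **3** (1975), 790–801.

[Ly] R. Lyons. Random walks and percolation on trees. *Ann. Probab.* **18** (1990), 931–958.

[MS] J. Miller and S. Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. *Probab. Theory Related Fields* **169** (2017), 729–869.

[MW] R. D. Mauldin and S. C. Williams. Random recursive constructions: asymptotic geometric and topological properties. *Trans. Amer. Math. Soc.* **295** (1986), 325–346.

[MWW] J. Miller, S. S. Watson and D. B. Wilson. Extreme nesting in the conformal loop ensemble. *Ann. Probab.* **44** (2016), 1013–1052.

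[Po] Ch. Pommerenke. *Boundary Behaviour of Conformal Maps*. Springer, 1992.

[Sh] S. Sheffield. Exploration trees and conformal loop ensembles. *Duke Math. J.* **147** (2009), 79–129.

[SSW] O. Schramm, S. Sheffield and D. B. Wilson. Conformal radii for conformal loop ensembles. *Comm. Math. Phys.* **288** (2009), 43–53.

[SW] S. Sheffield and W. Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. *Ann. of Math.* **176** (2012), 1827–1917.
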